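\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rema}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\title[Factorizations of relative extremal projectors]{Finite factorizations of relative extremal projectors via restricted roots}
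\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the problem of Conley and Sepanski on finite non-commutative
factorizations of the relative extremal projector, for every complex reductive
Lie algebra and every standard Levi subalgebra. Such factorizations were known to
exist for $\mathfrak{sl}_4$ and $\mathfrak{sl}_5$. There is one factor for each
ray of positive restricted roots. It commutes with the Levi subalgebra, and it is
an explicit shift of the relative projector of a pair of corank one. We show that
a factorization along a given order of the rays exists if and only if the order is
normal, and that the factors are then unique. The factors depend on a spectral
parameter and satisfy the Yang--Baxter equations of the restricted root system.
The existence theorem is also proved for quantum enveloping algebras.
\end{abstract}

\maketitle

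\section{Introduction}

The extremal projector $P_\g$ of a complex reductive Lie algebra $\g$ is a formal
series which projects a module onto its highest weight vectors. It is the basic
tool in the theory of Mickelsson algebras and of Gelfand--Tsetlin type bases.
Much of its usefulness comes from the product formula of Asherova, Smirnov and
Tolstoy (\cite{AST71,AST79}):
\begin{equation}\label{eq:intro}
 P_\g = p_{\alpha_1}(\rho(h_{\alpha_1}))\,p_{\alpha_2}(\rho(h_{\alpha_2}))\cdots p_{\alpha_N}(\rho(h_{\alpha_N})).
\end{equation}
Here $\alpha_1,\dots,\alpha_N$ is any normal order of the positive roots, and
$p_\alpha(z)$ is an explicit series in the copy of $\mathfrak{sl}_2$ attached to
$\alpha$. See \cite{Zh89,To11} for the general theory and \cite{KT92} for quantum
groups. The shifted versions of this product are the operators of the dynamical
Weyl group (\cite{TV00,EV02}), and they are closely related to the dynamical twist
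(\cite{Kh04}).

Conley and Sepanski (\cite{CS03}) introduced a relative version. Let $\frl$ be the
Levi subalgebra of a standard parabolic subalgebra with nilradical $\fru^+$. The
\emph{relative extremal projector} $P_{\g,\frl}$ commutes with $\frl$ and projects
onto the $\fru^+$-invariant vectors. They expressed it as an infinite product of
commuting factors (\cite{CS03,CS05}). In \cite{CS15} they proposed that it should
also have a finite non-commutative factorization analogous to \eqref{eq:intro},
and they showed the existence of such factorizations for $\mathfrak{sl}_4$ and
$\mathfrak{sl}_5$. Recently Hartwig (\cite{Ha26}) found an explicit summation
formula for $P_{\g,\frl}$, in a setting which includes Kac--Moody algebras and
superalgebras. As far as we know, the multiplicative problem has remained open
beyond the cases in \cite{CS15}.

The form of our answer is modelled on the factorization of Knapp--Stein
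intertwining operators into operators of parabolic rank one (\cite{KS80}).
Splitting off the projector of a Levi subalgebra from \eqref{eq:intro} is also a
known device; see for instance Mudrov (\cite{Mu22}). The product which remains
after this splitting does not commute with $\frl$ in general, so it is not
$P_{\g,\frl}$.

\subsection*{Contents of this paper}
We group the roots of $\fru^+$ according to the ray spanned by their restriction
to the center of $\frl$. Each ray $r$ determines a Levi subalgebra $\g_r$, not
necessarily standard, in which $\frl$ has corank one. Let $Q_r$ be the series
obtained from $P_{\g_r,\frl}$ by shifting its Cartan coefficients by
$\rho-\rho_{\g_r}$. The main result (Theorem \ref{thrm:main}) is the formula
\[
 P_{\g,\frl} = Q_{r_1}Q_{r_2}\cdots Q_{r_m},
\]
valid for every normal order $r_1<r_2<\dots<r_m$ of the rays.

In Section 3 we prepare two tools. The first recovers an $\frl$-invariant series
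from its action on $\frl$-highest vectors. The second says that the shift is
multiplicative along a normal order, although it is not an algebra homomorphism.

In Section 4 we combine these tools with \eqref{eq:intro}, which we use as an
input, to prove the formula with an additional spectral parameter. We also prove
the uniqueness of the factors and the Yang--Baxter equations.

In Section 5 we prove the converse: along an order which is not normal there is no
factorization, whatever the factors are (Theorem \ref{thrm:converse}). The proof
studies the subleading term of the product as the highest weight tends to infinity.

Finally, in Section 6, we construct the factorization for Drinfeld--Jimbo
algebras (Theorem \ref{thrm:quantum}).

\section{Preliminaries}

Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex reductive Lie algebra with roots $R$,
positive roots $R^+$, simple roots $\Delta$ and Weyl group $W$. The root lattice
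is $\Gamma$, and $\Gamma^+$ is its positive cone. For $\alpha\in R^+$ we fix an
$\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,f_\alpha$, in such a way that there is
an anti-involution $x\mapsto x^*$ which fixes $\h$ and exchanges $e_\alpha$ with
$f_\alpha$.

By a \emph{Levi subalgebra} we mean a subalgebra $\m\supset\h$ whose root system
$R_\m$ is the intersection of $R$ with a linear subspace. We give it the positive
system $R_\m^+=R_\m\cap R^+$. This defines $\n_\m^\pm$ and the half sum $\rho_\m$,
and we write $\rho=\rho_\g$.

Throughout the paper we fix $S\subset\Delta$. The associated standard Levi
subalgebra is $\frl$, and $\Gamma_S^+$ is the monoid generated by $S$. We set
\[
 S^\perp=\{t\in\h^*\mid t(h_\alpha)=0\text{ for all }\alpha\in S\}.
\]
If $\m\supset\frl$ is a Levi subalgebra, the elements of $S$ are simple in
$R_\m^+$. Hence $\rho-\rho_\m\in S^\perp$.

\subsection{The Taylor algebra}
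Let $\K$ be the field of fractions of $U(\h)$, that is, the field of rational
functions on $\h^*$. For $\varphi\in\K$ and $t\in\h^*$ we set
$\varphi^t(\lambda)=\varphi(\lambda+t)$. For a Levi subalgebra $\m$ we have the
localization $U'(\m)=U(\n_\m^-)\otimes U(\n_\m^+)\otimes\K$ of $U(\m)$, and the
\emph{Taylor algebra}
\[
 \F(\m)=\bigoplus_{\gamma\in\Gamma}\F(\m)_\gamma,\qquad
 \F(\m)_\gamma=\prod_{\beta\in\Gamma^+}U(\n_\m^-)_{\gamma-\beta}\,U(\n_\m^+)_\beta\,\K .
\]
We call $\beta$ the \emph{degree} of the corresponding term. The algebra $\F(\m)$
is a subalgebra of $\F(\g)$, and $\K$ is central in $\F(\m)_0$. Each homogeneous
component of a product in $\F(\m)$ involves only finitely many terms of the
factors. The anti-involution $*$ extends to $\F(\m)$.

The \emph{universal Verma module} is $M(\m)=U'(\m)/U'(\m)\n_\m^+$, with generator
$\one$. It is a right $\K$-vector space with finite dimensional weight spaces
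$M(\m)_{-\beta}=U(\n_\m^-)_{-\beta}\one\K$. In other words, it is the Verma module
over the field $\K$ with the tautological highest weight. A term of degree $\beta$
kills $M(\m)_{-\beta'}$ unless $\beta'-\beta\in\Gamma^+$. Hence $\F(\m)$ acts on
$M(\m)$.

\begin{lemm}[{\cite{Zh89}}]\label{lemm:end}
The action identifies $\F(\m)_\gamma$ with
$\prod_\beta\Hom_\K(M(\m)_{-\beta},M(\m)_{\gamma-\beta})$.
\end{lemm}
\begin{proof}
The Shapovalov form is nondegenerate over $\K$. So the terms of degree $\beta$
realize each linear map $M(\m)_{-\beta}\to M(\m)_{\gamma-\beta}$ exactly once.
Now use induction on the height of $\beta$.
\end{proof}

\subsection{Extremal projectors}
The \emph{extremal projector} $P_\m\in\F(\m)_0$ is the projection of $M(\m)$ onto
$\one\K$ along the other weight spaces. It is an idempotent with constant term $1$,
and $\n_\m^+P_\m=0=P_\m\n_\m^-$.

For $\m\supset\frl$, the \emph{relative extremal projector}
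$P_{\m,\frl}\in\F(\m)_0$ is the projection of $M(\m)$ onto
$M(\frl)=\bigoplus_{\beta\in\Gamma_S^+}M(\m)_{-\beta}$ along the other weight
spaces (\cite{CS03}). Both summands are $\frl$-submodules. Hence $P_{\m,\frl}$
commutes with $\frl$, and
\begin{equation}\label{eq:trans}
 P_{\m,\frl}P_\frl=P_\m .
\end{equation}

We say that $x\in\F(\m)_0$ is \emph{normalized} if it acts as the identity on
$M(\frl)$. Equivalently, $x-1$ has no term with degree in $\Gamma_S^+$.

A total order on $R_\m^+$ is \emph{normal} if $\alpha+\beta$ lies between $\alpha$
and $\beta$ whenever all three are positive roots. For $\alpha\in R^+$ and
$z\in\C$ we set
\[
 p_\alpha(z)=\sum_{n\ge0}\frac{(-1)^n}{n!}f_\alpha^ne_\alpha^n\prod_{j=1}^n(h_\alpha+z+j)^{-1}.
\]

\begin{thrm}[{\cite{AST71,AST79}}, see also {\cite{Zh89}}]\label{thrm:AST}
For every normal order $\alpha_1<\dots<\alpha_N$ of $R_\m^+$ we have
$P_\m=p_{\alpha_1}(\rho_\m(h_{\alpha_1}))\cdots p_{\alpha_N}(\rho_\m(h_{\alpha_N}))$.
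\end{thrm}

\subsection{Restricted rays}
For $\beta\in\Gamma$, let $\bar\beta$ be its class in $\R\Delta/\R S$. A
\emph{restricted ray}, or simply a \emph{ray}, is a half-line $\R_{>0}\bar\alpha$
with $\alpha\in R^+\setminus R_\frl^+$. For a ray $r$ we set
\[
 R_r=\{\alpha\in R^+\mid\bar\alpha\in r\},\qquad
 \g_r=\frl\oplus\bigoplus_{\alpha\in R_r}(\C e_\alpha\oplus\C f_\alpha).
\]
Then $\g_r$ is a Levi subalgebra with positive system $R_r\sqcup R_\frl^+$. Its
semisimple rank exceeds that of $\frl$ by one. We write $\rho_r=\rho_{\g_r}$.

\begin{defn}
A total order on the set of rays is \emph{normal} if $c$ lies between $a$ and $b$
whenever $a\ne b$ and there are $\alpha\in R_a$, $\beta\in R_b$ with
$\alpha+\beta\in R_c$.
\end{defn}

In this situation $c$ differs from $a$ and $b$. Normal orders exist: one can order
the rays by the value of $\theta/\theta_0$, where $\theta$ is a generic linear form
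on $\R\Delta/\R S$ and $\theta_0$ is a linear form which is positive on all rays.

Fix once and for all a normal order of $R^+$ in which $R_\frl^+$ comes last. For
instance, one can order the roots by $\theta/\hgt$, where $\theta$ is a generic
small perturbation of the form which is $0$ on $S$ and $-1$ on $\Delta\setminus S$.
We equip each $R_r$ and $R_\frl^+$ with the induced order.

\begin{lemm}\label{lemm:refine}
If $r_1<\dots<r_m$ is a normal order of the rays, then the concatenation
$R_{r_1},\dots,R_{r_m},R_\frl^+$ is a normal order of $R^+$.
\end{lemm}
\begin{proof}
Let $\alpha,\beta,\alpha+\beta\in R^+$. If $\alpha$ and $\beta$ are roots of one
$\g_r$, then so is $\alpha+\beta$. On $R_{\g_r}^+$ the concatenation agrees with
the fixed normal order, so this case is settled. Otherwise $\alpha$ and $\beta$
belong to different rays, and the ray of $\alpha+\beta$ lies between them.
\end{proof}

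\section{Invariant series and their shifts}

\subsection{Restriction to highest vectors}
Let $\m\supset\frl$ be a Levi subalgebra. We write $\F(\m)^\frl$ for the
subalgebra of elements of $\F(\m)_0$ which commute with $\frl$. Such elements also
commute with $P_\frl$. The following is a form of a standard principle in the
theory of Mickelsson algebras (cf.\ \cite{Zh89}).

\begin{prop}\label{prop:compress}
The map $x\mapsto xP_\frl$ is an isomorphism of algebras from $\F(\m)^\frl$ onto
$P_\frl\F(\m)_0P_\frl$.
\end{prop}
\begin{proof}
Set $M=M(\m)$ and $N=P_\frl M$. Then $N$ is the space of $\n_\frl^+$-invariant
vectors. Since $(1-P_\frl)M\subset\n_\frl^-M$, induction on the height shows that
the map $U(\n_\frl^-)\otimes N\to M$ is surjective.

Its source is a direct sum of Verma modules for $\frl$ over $\K$. Their highest
weights are translates of the tautological weight, so they are irreducible. Hence
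the $\n_\frl^+$-invariants of the source are $1\otimes N$. A nonzero kernel would
contain a nonzero invariant vector, which is impossible. So the map is bijective.

It follows that restriction to $N$ identifies the $\K$-linear
$\frl$-endomorphisms of $M$ with the weight preserving $\K$-linear endomorphisms
of $N$. By Lemma \ref{lemm:end} these two algebras are $\F(\m)^\frl$ and
$P_\frl\F(\m)_0P_\frl$.
\end{proof}

\subsection{Shifts}
For $t\in\h^*$ we define a linear map $\tau_t$ on $\F(\g)$, term by term, by
\[
 \tau_t(ab\varphi)=ab\varphi^t,\qquad a\in U(\n^-),\ b\in U(\n^+),\ \varphi\in\K .
\]
Moving $\varphi$ past a weight vector translates it, and translations commute.
Hence we also have $\tau_t(a\varphi b)=a\varphi^tb$. The map $\tau_t$ preserves
each $\F(\m)$ and the set of normalized elements, and
$\tau_t(p_\alpha(z))=p_\alpha(z+t(h_\alpha))$.

The shift is not multiplicative, because reordering a product creates new Cartan
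coefficients. No such coefficient appears along a normal order. The resulting
product is the shifted projector of \cite{TV00,EV02,Kh04}; we include the short
argument.

\begin{lemm}\label{lemm:shiftAST}
For every normal order $\alpha_1<\dots<\alpha_N$ of $R_\m^+$ and every
$t\in\h^*$,
\[
 \tau_t(P_\m)=p_{\alpha_1}((\rho_\m+t)(h_{\alpha_1}))\cdots p_{\alpha_N}((\rho_\m+t)(h_{\alpha_N})).
\]
\end{lemm}
\begin{proof}
Let $\mathfrak a_k$ be the span of $e_{\alpha_1},\dots,e_{\alpha_k}$, and let
$\mathfrak b_k$ be the span of $f_{\alpha_{k+1}},\dots,f_{\alpha_N}$. By normality
both are subalgebras.

Their sum is also a subalgebra. Indeed, let $i\le k<j$. If $\alpha_i-\alpha_j$ is
a positive root, then $\alpha_i$ lies between it and $\alpha_j$, so it precedes
$\alpha_i$. If $\alpha_j-\alpha_i$ is a positive root, then it follows $\alpha_j$
for the same reason. By the PBW theorem we obtain
\begin{equation}\label{eq:sep}
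 U(\mathfrak a_k)U(\mathfrak b_k)\subset U(\mathfrak b_k)U(\mathfrak a_k).
\end{equation}

Let $x_k$ be the product of the first $k$ factors in Theorem \ref{thrm:AST}. We
show by induction that its terms lie in $U(\n_\m^-)U(\mathfrak a_k)\K$, and that
$\tau_t(x_k)$ is the product of the shifted factors. Put $\alpha=\alpha_{k+1}$. The
product of a term $ab\varphi$ of $x_k$ with a term $f_\alpha^ne_\alpha^n\psi$ of the
next factor is $a(bf_\alpha^n)e_\alpha^n\varphi\psi$. By \eqref{eq:sep},
$bf_\alpha^n$ can be reordered with coefficients in $\C$. So the product lies in
$U(\n_\m^-)U(\mathfrak a_{k+1})\K$, and $\tau_t$ acts on it by replacing
$\varphi\psi$ with $\varphi^t\psi^t$. This completes the induction.
\end{proof}

\begin{lemm}\label{lemm:equivariance}
Let $t\in S^\perp$. Then $\tau_t$ preserves $\F(\m)^\frl$, and
$\tau_t(xP_\frl)=\tau_t(x)P_\frl$ for all $x\in\F(\g)$.
\end{lemm}
\begin{proof}
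Let $\alpha\in S$. We claim that $\tau_t$ commutes with left and right
multiplication by $e_\alpha$ and by $f_\alpha$. For left multiplication by
$f_\alpha$ and right multiplication by $e_\alpha$ this is clear.

Since $\alpha$ is simple, for $a\in U(\n^-)$ we have
$[e_\alpha,a]=a'+a''h_\alpha$ with $a',a''\in U(\n^-)$. Hence
\[
 e_\alpha\,a\varphi b=a\varphi^{-\alpha}e_\alpha b+a'\varphi b+a''h_\alpha\varphi b .
\]
As $h_\alpha^t=h_\alpha$, left multiplication by $e_\alpha$ commutes with $\tau_t$.
Right multiplication by $f_\alpha$ is treated symmetrically. This proves the claim
and the first assertion.

By Theorem \ref{thrm:AST}, $P_\frl$ is a series of words in the $e_\alpha,f_\alpha$
with $\alpha\in S$. Its coefficients are rational functions of the $h_\alpha$ with
$\alpha\in S$, and these are fixed by the shift. This gives the second assertion.
\end{proof}

\section{The factorization}

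\subsection{The factors}
\begin{defn}
For a ray $r$ and $t\in S^\perp$ we set
\[
 Q_r(t)=\tau_{t+\rho-\rho_r}(P_{\g_r,\frl}),\qquad Q_r=Q_r(0).
\]
We also consider the ordered product
$A_r(t)=\prod_{\alpha\in R_r}p_\alpha((\rho+t)(h_\alpha))$.
\end{defn}

\begin{prop}\label{prop:factors}
The following statements hold.
\begin{enumerate}[(i)]
\item $Q_r(t)$ is a normalized element of $\F(\g_r)^\frl$, and
$Q_r(t)P_\frl=A_r(t)P_\frl$.
\item $Q_r(t)^*=Q_r(t)$.
\item If $\g_r$ is a standard Levi subalgebra, then $Q_r=P_{\g_r,\frl}$.
\item If $R_r=\{\alpha\}$, then $Q_r=p_\alpha(\rho(h_\alpha))$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $s=t+\rho-\rho_r\in S^\perp$. By Lemma \ref{lemm:equivariance} and
\eqref{eq:trans}, $Q_r(t)$ is invariant and $Q_r(t)P_\frl=\tau_s(P_{\g_r})$. It is
normalized because $P_{\g_r,\frl}$ is. Apply Lemma \ref{lemm:shiftAST} to the
normal order $R_r,R_\frl^+$ of $R_{\g_r}^+$. We have $\rho_r+s=\rho+t$, and this
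weight agrees with $\rho_\frl$ on the coroots of $\frl$. Hence the factors indexed
by $R_r$ give $A_r(t)$, and the others give $P_\frl$.

(ii) Each $p_\alpha(z)$ is fixed by $*$, and the reverse of a normal order is
normal. So $P_\frl$ and $\tau_s(P_{\g_r})$ are fixed by $*$. Therefore
$Q_r(t)^*P_\frl=(P_\frl Q_r(t))^*=Q_r(t)P_\frl$, and Proposition
\ref{prop:compress} applies.

(iii) In this case $\rho$ and $\rho_r$ agree on the coroots of $\g_r$. Hence
$Q_rP_\frl=A_r(0)P_\frl=P_{\g_r}=P_{\g_r,\frl}P_\frl$, and Proposition
\ref{prop:compress} applies again.

(iv) The lines $\C e_\alpha$ and $\C f_\alpha$ are $\frl$-submodules, so they
commute with $[\frl,\frl]$. Hence $p_\alpha(z)$ is invariant, and the statement
follows from (i) and Proposition \ref{prop:compress}.
\end{proof}

The same argument shows that $P_{\g,\frl}^*=P_{\g,\frl}$, as is known from
\cite{CS03}.

\begin{rema}
The factors can be written out. Theorem 1.1 of \cite{Ha26} expresses
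$P_{\g,\frl}$ as a sum over words
$f_{\beta_1}\cdots f_{\beta_n}e_{\beta_n}\cdots e_{\beta_1}$ in dual root vectors.
The coefficients are universal expressions in translates of the functions
\[
 \lambda\longmapsto\bigl((\lambda+\rho,\beta)+\tfrac12(\beta,\beta)\bigr)^{-1}.
\]
The shift by $\rho-\rho_r$ turns these functions for $\g_r$ into those for $\g$.
Hence $Q_r$ is the subseries formed by the words whose letters are all roots of
$\g_r$.
\end{rema}

\subsection{Existence and uniqueness}

\begin{thrm}\label{thrm:main}
Let $r_1<\dots<r_m$ be a normal order of the rays. Then for every $t\in S^\perp$,
\[
 \tau_t(P_{\g,\frl})=Q_{r_1}(t)Q_{r_2}(t)\cdots Q_{r_m}(t).
\]
In particular $P_{\g,\frl}=Q_{r_1}Q_{r_2}\cdots Q_{r_m}$.
\end{thrm}
\begin{proof}
We abbreviate $Q_{r_k}(t)$ and $A_{r_k}(t)$ to $Q_k$ and $A_k$. Set
$Y_k=Q_k\cdots Q_mP_\frl$ and $Y_{m+1}=P_\frl$. Each $Q_j$ commutes with the
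idempotent $P_\frl$, so $P_\frl Y_k=Y_k$. By Proposition \ref{prop:factors} (i),
\[
 Y_k=Q_kP_\frl Y_{k+1}=A_kP_\frl Y_{k+1}=A_kY_{k+1}.
\]
Hence $Y_1=A_1\cdots A_mP_\frl$. By Lemmas \ref{lemm:refine} and
\ref{lemm:shiftAST} this is $\tau_t(P_\g)$. By \eqref{eq:trans} and Lemma
\ref{lemm:equivariance} it equals $\tau_t(P_{\g,\frl})P_\frl$.

So the two elements $Q_1\cdots Q_m$ and $\tau_t(P_{\g,\frl})$ of $\F(\g)^\frl$ have
the same product with $P_\frl$. They coincide by Proposition \ref{prop:compress}.
\end{proof}

The factors are forced, even if their invariance is not assumed.

\begin{prop}\label{prop:unique}
Let $r_1<\dots<r_m$ be a normal order. Suppose that $P_{\g,\frl}=x_1\cdots x_m$
with normalized $x_k\in\F(\g_{r_k})_0$. Then $x_k=Q_{r_k}$ for all $k$.
\end{prop}
\begin{proof}
Fix $k$. Let $\fru_<^\pm$ and $\fru_>^\pm$ be the subalgebras of $\n^\pm$
corresponding to $\bigcup_{j<k}R_{r_j}$ and $\bigcup_{j>k}R_{r_j}$. The PBW theorem
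gives
\[
 U(\n^\pm)=U(\fru_<^\pm)\otimes U(\n^\pm_{\g_{r_k}})\otimes U(\fru_>^\pm).
\]
Applying the counit to the outer factors, we obtain projections
$\pi^\pm\colon U(\n^\pm)\to U(\n^\pm_{\g_{r_k}})$. Define
$\pi\colon\F(\g)\to\F(\g_{r_k})$ term by term by
$\pi(a\varphi b)=\pi^-(a)\varphi\pi^+(b)$. This map fixes $\F(\g_{r_k})$ and kills
both $\fru_<^-\F(\g)$ and $\F(\g)\fru_>^+$.

Since $x_j$ is normalized, $x_j-1$ lies in
$\sum_{\alpha\in R_{r_j}}f_\alpha\F(\g)$ and in
$\sum_{\alpha\in R_{r_j}}\F(\g)e_\alpha$. The identity
\[
 x_1\cdots x_m-x_k=\sum_{j<k}(x_j-1)x_{j+1}\cdots x_m+\sum_{j>k}x_k\cdots x_{j-1}(x_j-1)
\]
now shows that $x_k=\pi(P_{\g,\frl})$. By Theorem \ref{thrm:main} the same holds
for $Q_{r_k}$.
\end{proof}

\begin{rema}
For invariant factors the normalization is harmless. Restriction to $M(\frl)$
sends $x_k\in\F(\g_{r_k})^\frl$ to an element $c_k\in\F(\frl)^\frl$, and
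$c_1\cdots c_m=1$. Since $c_kP_\frl\in\K P_\frl$, Proposition \ref{prop:compress}
shows that $c_k$ is central in $\F(\g)^\frl$. So $x_k$ may be replaced by the
normalized element $c_k^{-1}x_k$.
\end{rema}

\subsection{Yang--Baxter equations and examples}

\begin{coro}\label{coro:YB}
Let $\m\supset\frl$ be a Levi subalgebra whose semisimple rank exceeds that of
$\frl$ by two. The rays $r$ with $R_r\subset R_\m$ lie in a plane; list them as
$r_1,\dots,r_n$ in angular order. Then for every $t\in S^\perp$,
\[
 Q_{r_1}(t)Q_{r_2}(t)\cdots Q_{r_n}(t)=Q_{r_n}(t)\cdots Q_{r_2}(t)Q_{r_1}(t).
\]
\end{coro}
\begin{proof}
Both orders are normal for the pair $(\m,\frl)$. Apply Theorem \ref{thrm:main} to
this pair with the parameter $t+\rho-\rho_\m$. Both sides are then equal to
$\tau_{t+\rho-\rho_\m}(P_{\m,\frl})$.
\end{proof}

For $\frl=\h$ these are the relations underlying the dynamical Weyl group of
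\cite{TV00,EV02}.

\begin{rema}\label{rema:typeA}
Let $\g=\mathfrak{gl}_n$, and let $\frl$ be block diagonal with consecutive blocks
$I_1,\dots,I_s$ of sizes $n_1,\dots,n_s$. The rays are the pairs $i<j$. Let
$P_{ij}$ be the relative projector of
$\mathfrak{gl}(I_i)\oplus\mathfrak{gl}(I_j)\subset\mathfrak{gl}(I_i\cup I_j)$.
Then $Q_{ij}$ is obtained from $P_{ij}$ by the substitution
\[
 E_{aa}\longmapsto E_{aa}+n_{i+1}+\dots+n_{j-1}\qquad(a\in I_i)
\]
in its Cartan coefficients, and for example
\[
 P_{\g,\frl}=Q_{12}\,(Q_{13}Q_{23})\cdots(Q_{1s}Q_{2s}\cdots Q_{s-1,s}).
\]
For $\mathfrak{gl}_4$ with blocks of sizes $1,2,1$ this reads
$P_{\g,\frl}=P_{12}\,p_{\varepsilon_1-\varepsilon_4}(3)\,P_{23}$.

In this type every normal order of $R^+$ yields a factorization. Choose
$a_i\in I_i$ and let the root $\varepsilon_{a_i}-\varepsilon_{a_j}$ represent the
ray $(i,j)$. The induced order of the rays is normal.
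\end{rema}

\section{Necessity of normality}

In this section $r_1<\dots<r_m$ is an arbitrary total order of the rays, and
$M=M(\g)$.

\subsection{A filtration on the universal Verma module}
For a multi-index $I\in\Z_{\ge0}^{R^+}$, let $f^I$ and $e^I$ be the PBW monomials
for a fixed order of the roots. We also use $|I|=\sum_\alpha I_\alpha$,
$I!=\prod_\alpha I_\alpha!$ and $h^I=\prod_\alpha h_\alpha^{I_\alpha}$. The degree
of a rational function $\varphi\in\K$ is denoted by $\deg\varphi$, its leading term
by $\varphi^{\mathrm{top}}$, and the associated graded ring by $\gr\K$.

Let $M^{\le d}$ be the $\C$-span of the vectors $f^I\one\varphi$ with
$|I|+2\deg\varphi\le d$. Then $\gr M$ is the polynomial ring over $\gr\K$ in
variables $\xi_\alpha$, $\alpha\in R^+$, where $\xi_\alpha$ is the class of
$f_\alpha\one$. We write $\partial_\alpha=\partial/\partial\xi_\alpha$. The
\emph{size} of a term $f^Ie^J\varphi$ is $|I|+|J|+2\deg\varphi$.

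\begin{lemm}\label{lemm:symbol}
A term $f^Ie^J\varphi$ of size $d$ raises the filtration by at most $d$. It induces
the operator $\varphi^{\mathrm{top}}h^J\xi^I\partial^J$ on $\gr M$.
\end{lemm}
\begin{proof}
For $f_\alpha$ this is the PBW theorem. The left action of $\varphi$ on a weight
space is right multiplication by a translate of $\varphi$, which has the same
leading term.

It remains to treat $e_\alpha$, which we commute through $f^I\one$ by induction on
$|I|$. The brackets $[e_\alpha,f_\alpha]=h_\alpha$ contribute
$h_\alpha\partial_\alpha\xi^I$ in filtration degree $|I|+1$. Any other bracket
$[e_\alpha,f_\beta]$ is zero or a multiple of a root vector. By the induction
hypothesis it contributes an element of $M^{\le|I|}$.
\end{pro6of}

For a ray $r$, consider the normalized series
\[
 \Xi_r=\sum_{I}\frac{(-1)^{|I|}}{I!}f^Ie^I(h^I)^{-1}\in\F(\g_r)_0,
\]
where $I$ runs over the multi-indices supported in $R_r$. All its terms have size
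$0$. By Taylor's formula it acts on $\gr M$ by substituting $\xi_\alpha=0$ for all
$\alpha\in R_r$.

\begin{lemm}\label{lemm:leading}
Suppose that $P_{\g,\frl}=x_1\cdots x_m$ with normalized $x_k\in\F(\g_{r_k})_0$.
Then every term of $x_k-\Xi_{r_k}$ has negative size.
\end{lemm}
\begin{proof}
Suppose not. Choose $\beta$ of minimal height such that, for some $k$, the
component $y$ of degree $\beta$ of $x_k-\Xi_{r_k}$ has a term of nonnegative size.
Let $d\ge0$ be the maximal size of a term of $y$, attained by $f^Ie^J\varphi$. By
the normalization, $\bar\beta\in r_k$. Hence no $x_j$ with $j\neq k$ has a term of
degree $\beta$.

By minimality, modulo operators which lower the filtration, $x_j$ acts on
$M_{-\beta}$ as $\Xi_{r_j}$ for $j\ne k$, and $x_k$ acts as $\Xi_{r_k}+y$.

Put $v=f^J\one$. If $J'\neq J$ has the same weight $\beta$, then
$\partial^{J'}\xi^J=0$. So by Lemma \ref{lemm:symbol} the class of $yv$ in
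$\gr_{|J|+d}M$ is nonzero. This class and $\xi^J$ involve only variables indexed by
roots of $\g_{r_k}$. Therefore both are fixed by $\Xi_{r_j}$ for $j\ne k$. On the
other hand $\Xi_{r_k}$ kills $\xi^J$, since the support of $J$ meets $R_{r_k}$.

Thus $x_1\cdots x_mv$ has the same nonzero class as $yv$. But $P_{\g,\frl}v=0$,
because $\beta\notin\Gamma_S^+$. This is a contradiction.
\end{proof}

\subsection{The converse theorem}

\begin{thrm}\label{thrm:converse}
There are normalized elements $x_k\in\F(\g_{r_k})_0$ with
$P_{\g,\frl}=x_1\cdots x_m$ if and only if the order $r_1<\dots<r_m$ is normal. In
that case $x_k=Q_{r_k}$ for all $k$.
\end{thrm}
\begin{proof}
By Theorem \ref{thrm:main} and Proposition \ref{prop:unique}, only the necessity
remains. Suppose that a factorization exists, and write $x_r$ for the factor
attached to $r$. Suppose also that there are $\alpha\in R_a$ and $\beta\in R_b$
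with $a\neq b$ and $\gamma=\alpha+\beta\in R_c$, where $c$ is not between $a$ and
$b$.

Applying $*$ gives a normalized factorization in the reverse order. So, after
exchanging $\alpha$ and $\beta$ if necessary, we may assume $b<a<c$.

Put $v=f_\alpha f_\beta\one\in M^{\le2}$. For $w\in M^{\le1}$, let $\kappa(w)$ be
the coefficient of the monomial $\xi_\gamma$ in the class of $w$ in $\gr_1M$. We
claim the following.
\begin{enumerate}[(a)]
\item Let $w\in M^{\le1}$. Then $x_rw\in M^{\le1}$ for all $r$. Moreover
$\kappa(x_rw)=\kappa(w)$ for $r\ne c$, and $\kappa(x_cw)=0$.
\item If $r\ne a,b$, then $x_rv-v\in M^{\le1}$. The value $\kappa(x_rv-v)$ is zero
for $r\ne c$ and nonzero for $r=c$.
\item $x_av\in M^{\le1}$ and $\kappa(x_av)=0$.
\end{enumerate}

Statement (a) follows from Lemma \ref{lemm:leading} and the action of $\Xi_r$ on
$\gr M$.

For (b), consider a term $f^Ie^J\varphi$ of $x_r-1$. Its size is at most $0$, and
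the supports of $I$ and $J$ both meet $R_r$. Hence
$\partial^J(\xi_\alpha\xi_\beta)=0$. So the term maps $v$ into $M^{\le1}$, and the
class of the image is divisible by $\xi^I$. It can contribute to $\kappa$ only if
its size is $0$ and $\xi^I=\xi_\gamma$. By Lemma \ref{lemm:leading} this forces
$r=c$, and the term is $f_\gamma e_\gamma\varphi$ with
$\varphi^{\mathrm{top}}=-h_\gamma^{-1}$.

Now $[e_\gamma,f_\alpha]=ne_\beta$ for a nonzero scalar $n$, and
$e_\gamma f_\beta\one=0$. Therefore $e_\gamma v=n\one h_\beta$, and
\[
 \kappa(x_cv-v)=-nh_\beta/h_\gamma\ne0 .
\]

For (c), a term $f^Ie^J\varphi$ of $x_a-\Xi_a$ has negative size. It maps $v$ into
$M^{\le1}$ with class divisible by $\xi^I$. Since the support of $I$ meets $R_a$,
it does not contribute to $\kappa$. The same conclusion holds for the terms of
$\Xi_a$ other than $1$ and $-f_\alpha e_\alpha h_\alpha^{-1}$, since for them
$\partial^I(\xi_\alpha\xi_\beta)=0$. The two remaining terms give $f_\alpha w$ with
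\[
 w=f_\beta\one-e_\alpha h_\alpha^{-1}v .
\]
By Lemma \ref{lemm:symbol} both summands have class $\xi_\beta$, so
$w\in M^{\le0}$. Hence $f_\alpha w\in M^{\le1}$, and its class is divisible by
$\xi_\alpha$. This proves (c).

We now apply the factors to $v$ from right to left. The factor $x_c$ acts before
$x_a$ and $x_b$. By (a) and (b), just after it has acted we have a vector $v+w$
with $w\in M^{\le1}$ and $\kappa(w)\ne0$. The factors between $x_c$ and $x_a$
preserve this form and the value of $\kappa(w)$. By (a) and (c), $x_a$ then
produces an element of $M^{\le1}$ with the same value of $\kappa$. By (a), the
remaining factors do not change this value.

Hence $P_{\g,\frl}v\neq0$. This contradicts $\gamma\notin\Gamma_S^+$.
\end{proof}

\begin{rema}
The last statement of Remark \ref{rema:typeA} fails in type $D_4$, so in general
one has to order the rays and not the roots. Let $\alpha_2$ be the central node
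and $S=\{\alpha_2\}$. For distinct $i,j\in\{1,3,4\}$ there are rays $a_i$ and
$b_{ij}$ with
\[
 R_{a_i}=\{\alpha_i,\alpha_i+\alpha_2\},\qquad R_{b_{ij}}=\{\alpha_i+\alpha_j+\alpha_2\}.
\]
Normality requires $b_{ij}$ to lie between $a_i$ and $a_j$.

Consider the normal order of $R^+$ given by the reduced expression
$(s_1s_3s_4s_2)^3$. In it the three roots $\alpha_i+\alpha_j+\alpha_2$ come after
all the $\alpha_i$ and before all the $\alpha_i+\alpha_2$. However we choose
representatives of the rays, two of the $a_i$ lie on the same side of these three
roots. By Theorem \ref{thrm:converse}, none of the induced orders of the rays
admits a factorization.
\end{rema}

\section{Quantum enveloping algebras}

Let $\g$ be semisimple, and let $U_q(\g)$ be the Drinfeld--Jimbo algebra over
$\C(q)$, with generators $E_i,F_i,K_i^{\pm1}$. For $J\subset\Delta$, let $U_J$ be
the subalgebra generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\in J$. We
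write $R_J^+$ for its positive roots and $w_J$ for the longest element of its Weyl
group $W_J$.

The Taylor algebra $\F_J$ and the projectors $P_J$ and $P_{J,S'}$, for
$S'\subset J$, are defined as in Section 2. The field $\K$ is now the field of
fractions of the Cartan part. Lemma \ref{lemm:end}, formula \eqref{eq:trans} and
Proposition \ref{prop:compress} hold with the same proofs. Those proofs use only
the triangular decomposition and the irreducibility of generic Verma modules.

Let $T_w$, $w\in W$, be Lusztig's automorphisms, normalized as in \cite{Mu22}. We
use two consequences of \cite[Proposition 8.20]{Ja96}. If $w(J)\subset R^+$, then
$T_w$ maps the positive and negative parts of $U_J$ into those of $U_q(\g)$. So it
extends to a homomorphism $\F_J\to\F_\Delta$. If $w(J)\subset\Delta$, then $T_w$
sends the generators $E_j,F_j$ of $U_J$ to those of $U_{w(J)}$. In particular
$T_w(P_J)=P_{w(J)}$.

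For $z\in\Z$ we set
\[
 p_i(z)=\sum_{n\ge0}\frac{(-1)^nq_i^{n(z-1)}}{[n]_{q_i}!}F_i^nE_i^n
 \prod_{j=1}^n\frac{q_i-q_i^{-1}}{q_i^{z+j}K_i-q_i^{-z-j}K_i^{-1}} .
\]
Let $\mu$ be an integral weight and $w=s_{i_1}\cdots s_{i_\ell}$ a reduced
expression. Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, so that
$N(w):=R^+\cap w(-R^+)=\{\beta_1,\dots,\beta_\ell\}$. We define the ordered product
\[
 p_w(\mu)=\prod_{k=1}^\ell T_{i_1}\cdots T_{i_{k-1}}\bigl(p_{i_k}(\mu(h_{\beta_k}))\bigr).
\]

\begin{thrm}[{\cite{KT92}}, in the form given in {\cite{Mu22}}; see also {\cite{EV02}}]\label{thrm:KT}
The element $p_{w_J}(\mu)$ does not depend on the reduced expression. If
$\mu(h_\alpha)=1$ for all $\alpha\in J$, then it equals $P_J$.
\end{thrm}

The case of rank two implies that every $p_w(\mu)$ is independent of the reduced
expression.

Fix a normal order $r_1<\dots<r_m$ of the rays. The normal order of $R^+$ in Lemma
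\ref{lemm:refine} comes from a reduced expression of $w_\Delta$ (\cite{Pa94}).
Cutting this expression at the ends of the blocks, we write
$w_\Delta=v_1\cdots v_{m+1}$ with additive lengths. With $u_k=v_1\cdots v_{k-1}$ we
then have
\[
 N(u_k)=\bigcup_{j<k}R_{r_j},\qquad u_kN(v_k)=R_{r_k}\ \ (k\le m),\qquad u_{m+1}N(v_{m+1})=R_\frl^+ .
\]
Let $\Delta_k$ be the set of simple roots of $\g_{r_k}$.

\begin{lemm}\label{lemm:standard}
The sets $J_k=u_k^{-1}(\Delta_k)$ for $k\le m$, and $S_k=u_k^{-1}(S)$ for
$k\le m+1$, are contained in $\Delta$.
\end{lemm}
\begin{proof}
Let $k\le m$. Write $R_<$ and $R_>$ for the unions of the $R_{r_j}$ with $j<k$ and
$j>k$. Then
\[
 u_k(R^+)=(-R_<)\sqcup R_{\g_{r_k}}^+\sqcup R_> .
\]
We have to show that each $\gamma\in\Delta_k$ is simple in this positive system.

Suppose that $\gamma=\alpha+\beta$ with $\alpha,\beta\in u_k(R^+)$. If one summand
is a root of $\g_{r_k}$, so is the other, which contradicts $\gamma\in\Delta_k$. The
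summands cannot both lie in $R_>$, by normality, and they cannot both be negative.
So we may assume $\alpha\in R_>$ and $-\beta\in R_<$. Then $\alpha=\gamma+(-\beta)$
lies in $R_<$, again by normality. This is a contradiction.

Since $S\subset\Delta_k$, this also settles $S_k$ for $k\le m$. Finally
$u_{m+1}(R^+)=R_\frl^+\sqcup-(R^+\setminus R_\frl^+)$, and the elements of $S$ are
simple in this system.
\end{proof}

The subalgebra $T_{u_k}(U_{J_k})$ is a quantum analogue of $U(\g_{r_k})$. It
contains $T_{u_k}(U_{S_k})=U_S$. Unlike its classical counterpart, it may depend on
the order of the rays.

\begin{thrm}\label{thrm:quantum}
For each $k\le m$ there is a unique element $Q_k\in T_{u_k}(\F_{J_k})$ which
commutes with $U_S$ and satisfies
\[
 Q_kP_S=A_kP_S,\qquad A_k:=T_{u_k}\bigl(p_{v_k}(u_k^{-1}\rho)\bigr).
\]
These elements satisfy $P_{\Delta,S}=Q_1Q_2\cdots Q_m$.
\end{thrm}
\begin{proof}
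Fix $k$ and put $\mu=u_k^{-1}\rho$. Since $N(v_k)=R_{J_k}^+\setminus R_{S_k}^+$, we
have $v_k=w_{S_k}w_{J_k}\in W_{J_k}$. We also have $v_k(S_{k+1})=S_k$. Hence there
are two decompositions with additive lengths,
\[
 w_{J_k}=v_k\,w_{S_{k+1}}=w_{S_k}\,v_k .
\]
The weight $\mu$ takes the value $1$ on the coroots of $S_k$, and $v_k^{-1}\mu$
takes the value $1$ on those of $S_{k+1}$. Computing $p_{w_{J_k}}(\mu)$ from the two
decompositions, we obtain from Theorem \ref{thrm:KT} that
\[
 p_{v_k}(\mu)P_{S_k}=p_{v_k}(\mu)\,T_{v_k}(P_{S_{k+1}})=p_{w_{J_k}}(\mu)\in P_{S_k}\F_{J_k}.
\]
So this element lies in $P_{S_k}(\F_{J_k})_0P_{S_k}$. By Proposition
\ref{prop:compress} it equals $Q_k'P_{S_k}$ for some $Q_k'\in\F_{J_k}$ which
commutes with $U_{S_k}$. Then $Q_k=T_{u_k}(Q_k')$ has the required properties. It
is unique by Proposition \ref{prop:compress} for $\F_\Delta$.

As in the proof of Theorem \ref{thrm:main}, we get
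$Q_1\cdots Q_mP_S=A_1\cdots A_mP_S$. Since $v_{m+1}=w_{S_{m+1}}$, we have
$P_S=T_{u_{m+1}}(p_{v_{m+1}}(u_{m+1}^{-1}\rho))$. Therefore
\[
 Q_1\cdots Q_mP_S=p_{w_\Delta}(\rho)=P_\Delta=P_{\Delta,S}P_S .
\]
Proposition \ref{prop:compress} completes the proof.
\end{proof}

\end{document}
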